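\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nnn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{\textit{Step #1.}} }

\begin{document}

\title{A short proof of existence for path--dependent nonlinear Kolmogorov
equations with delay via a contraction on continuous functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cordoni, Di Persio, Maticiuc and Z\u{a}linescu showed that, under a smallness
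condition, the delayed equation
\[
\begin{cases}
\partial_t u(t,\phi)+\mathcal{L}u(t,\phi)
+f\big(t,\phi,u(t,\phi),\partial_xu(t,\phi)\sigma(t,\phi),(u(\cdot,\phi))_t\big)=0,\\
u(T,\phi)=h(\phi),
\end{cases}
\]
posed on the space of continuous paths, has a viscosity solution which is
represented by a backward stochastic differential equation with time--delayed
generator. We give a short proof. Freezing the delayed argument defines a map on
the continuous functionals of polynomial growth, and this map is a contraction
for a norm equivalent to the weighted supremum norm. Its fixed point provides at
once the continuity of $u$, the solution of the delayed backward equation and the
Feynman--Kac formula. No hypothesis on the coefficients is added, and the
smallness condition is weakened to one that can hold for all horizons $T$
simultaneously.
\end{abstract}

\noindent\textbf{AMS Classification subjects:} 35D40, 35K10, 60H10, 60H30

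\medskip
\noindent\textbf{Keywords:} path--dependent PDEs; delay; viscosity solutions;
backward stochastic differential equations; Feynman--Kac formula; equivalent
norms.

\section{Introduction}

This paper concerns the path--dependent nonlinear Kolmogorov equation
\begin{equation}\label{PDE}
\begin{cases}
-\partial_t u(t,\phi)-\mathcal{L}u(t,\phi)
-f\big(t,\phi,u(t,\phi),\partial_xu(t,\phi)\sigma(t,\phi),(u(\cdot,\phi))_t\big)=0,\\
u(T,\phi)=h(\phi),
\end{cases}
\end{equation}
where $t\in[0,T)$, $\phi\in\Lambda:=\mathcal{C}([0,T];\R^d)$ and
\[
\mathcal{L}u:=\tfrac12\mathrm{Tr}\big[\sigma\sigma^*\partial^2_{xx}u\big]
+\langle b,\partial_xu\rangle .
\]
The last argument of $f$ is the recent past of the unknown. For a fixed delay
$\delta>0$ and a continuous function $y$ on $[0,T]$, we write
\[
y_t:=\big(y((t+\theta)^+)\big)_{\theta\in[-\delta,0]},
\]
so that $y$ is extended to negative times by $y(0)$. The probabilistic
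counterpart of \eqref{PDE} is the system
\begin{equation}\label{FBSDE}
\left\{
\begin{aligned}
X^{t,\phi}(s)&=\phi(t)+\int_t^sb(r,X^{t,\phi})\,dr
 +\int_t^s\sigma(r,X^{t,\phi})\,dW(r), && s\in[t,T],\\
Y^{t,\phi}(s)&=h(X^{t,\phi})
 +\int_s^Tf\big(r,X^{t,\phi},Y^{t,\phi}(r),Z^{t,\phi}(r),Y^{t,\phi}_r\big)\,dr\\
&\qquad-\int_s^TZ^{t,\phi}(r)\,dW(r), && s\in[t,T],\\
X^{t,\phi}(s)&=\phi(s),\qquad Y^{t,\phi}(s)=Y^{s,\phi}(s),\qquad
 Z^{t,\phi}(s)=0, && s\in[0,t),
\end{aligned}
\right.
\end{equation}
driven by a Brownian motion $W$.

Backward stochastic differential equations (BSDEs) with Lipschitz generators were
solved by Pardoux and Peng \cite{PP90}, and their link with semilinear PDEs goes
back to \cite{PP92,Pe91}. The calculus of Dupire \cite{Du09} and of Cont and
Fourni\'e \cite{CF13} carried this link over to path--dependent coefficients; see
\cite{PW16} for classical solutions and \cite{EKTZ14,RTZ14} for viscosity
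solutions. Generators depending on the past of the solution were studied by
Delong and Imkeller \cite{DI10}, whose examples show that some smallness
assumption is needed.

The two subjects were brought together by Cordoni, Di Persio, Maticiuc and
Z\u{a}linescu \cite{CDMZ}. Let $L$ be a Lipschitz constant of $f$ in $(y,z)$ and
$\sqrt K$ a Lipschitz constant in the delayed argument. Their main result
\cite[Theorem 13]{CDMZ} gives a viscosity solution of \eqref{PDE}, namely
$u(t,\phi)=Y^{t,\phi}(t)$, provided that
\begin{equation}\label{old}
K\,\frac{\gamma\,e^{(\gamma+6L^2/\gamma)\delta}}{(1-\gamma)L^2}\,\max\{1,T\}
<\frac1{290}\qquad\text{for some }\gamma\in(0,1).
\end{equation}
Their proof first solves \eqref{FBSDE} by a contraction on families of pairs
$(Y,Z)$. It then proves that $u$ is continuous, using a tightness argument. Next
it obtains the Feynman--Kac formula $Y^{t,\phi}(s)=u(s,X^{t,\phi})$ without
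delay, by approximating all the coefficients with those of Markovian systems of
growing dimension, and extends the formula to the delayed case along a Picard
scheme. The viscosity property is checked last. The later extensions to jumps
\cite{DGZ22} and to Neumann conditions \cite{DGZ26}, both for mild solutions,
also solve the delayed BSDE first. The recent paper \cite{WYZ26} treats a
different memory term, which involves $u$ at times later than $t$.

We reverse the order and construct $u$ first. Given a continuous functional $v$,
insert $(v(\cdot,\phi))_t$ as the last argument of $f$, and let $\Gamma v$ be the
value function of the resulting ordinary BSDE. If the data grow like
$\|\phi\|^p$, then $\Gamma$ acts on the Banach space of continuous functionals
with that growth. A direct estimate in the weighted supremum norm would bring in
the moment constants of $X^{t,\phi}$, which \eqref{old} does not control. We use
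instead, for a suitable $\mu>0$,
\begin{equation}\label{norm}
\nnn{v}^2:=\sup_{s,t\in[0,T],\ \phi\in\Lambda}
\frac{e^{\mu s}\,\E|v(s,X^{t,\phi})|^2}{(1+\|\phi\|)^{2p}} .
\end{equation}
This norm is equivalent to the weighted supremum norm. The moment constants enter
only the equivalence, and not the contraction factor of $\Gamma$. The fixed point
$u$ is therefore continuous by construction, and $u(\cdot,X^{t,\phi})$ solves the
delayed BSDE, including its condition on $[0,t)$. There is no tightness argument,
no approximation of the coefficients and no appeal to the Markovian theory. A
single mean--square estimate for $Y$ is enough, and it requires only
\begin{equation}\label{C}
K\delta_0^2\,e^{2+(2L+L^2)\delta_0}\le1,\qquad\text{where }
\delta_0:=\min\{\delta,T\}.\tag{C}
\end{equation}
This condition is weaker than \eqref{old}, and the factor $e^2$ in it cannot be
lowered if \eqref{FBSDE} is to remain solvable (Remarks \ref{rem:old} and
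\ref{rem:sharp}). Beyond textbook stochastic calculus, the proof quotes only the
unique solvability of Lipschitz SDEs, that of Lipschitz BSDEs without delay, and
the functional It\^o formula.

Several ingredients are borrowed. The delayed argument is already frozen in
\cite{CDMZ}, both in the Picard scheme and in the remark on uniqueness, and the
norm used there for families of processes also contains a supremum over initial
times. A fixed point among continuous functionals of polynomial growth is used in
\cite{CFGRT18} for equations without delay. The exponential weight is Bielecki's
\cite{Bi56}, and \eqref{norm} is in the spirit of Feller's renorming of a bounded
semigroup (see \cite[Section 1.5]{Pa83}). Proving a flow property through
finitely valued initial data is Peng's method \cite{Pe97} (see also
\cite[Chapter 5]{Zh17}). The change of measure in the viscosity step is that of
\cite{EKTZ14,CDMZ}. Our contribution is to place the contraction on the
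functionals themselves, with the norm \eqref{norm}.

Section \ref{sec:pre} fixes the notation and the notion of solution. Section
\ref{sec:fb} contains the assumptions and the estimates for the forward and
backward equations. The existence theorem is stated and proved in Section
\ref{sec:main}. Two classical estimates are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Functionals and pathwise derivatives}

For a path $\phi$ put $\|\phi\|:=\sup_{s\in[0,T]}|\phi(s)|$ and
$\phi_{(t)}:=\phi(\cdot\wedge t)$. A functional $v$ on $[0,T]\times\Lambda$ is
\emph{non--anticipative} if $v(t,\phi)=v(t,\phi_{(t)})$. For such a functional,
continuity in the product topology is the same as continuity for the pseudometric
$|t-t'|+\|\phi_{(t)}-\phi'_{(t')}\|$. Given $p\ge0$, let $\mathcal{C}_p$ be the
Banach space of real, continuous, non--anticipative functionals with
\[
|v|_p:=\sup_{t,\phi}\frac{|v(t,\phi)|}{(1+\|\phi\|)^p}<\infty .
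\]

The derivatives of a non--anticipative functional $\hat\varphi$ defined on
c\`adl\`ag paths are
\begin{align*}
\partial_t\hat\varphi(t,\phi)&:=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}
\big[\hat\varphi(t+\varepsilon,\phi_{(t)})-\hat\varphi(t,\phi)\big],\\
\partial_{x_i}\hat\varphi(t,\phi)&:=\lim_{\varepsilon\to0}\varepsilon^{-1}
\big[\hat\varphi(t,\phi+\varepsilon e_i\one_{[t,T]})-\hat\varphi(t,\phi)\big],
\end{align*}
and $\partial^2_{xx}\hat\varphi$ is obtained by iteration. The class
$\mathcal{C}^{1,2}_b$ consists of the restrictions $\varphi$ to
$[0,T]\times\Lambda$ of those $\hat\varphi$ which are continuous for the above
pseudometric and have bounded continuous derivatives $\partial_t\hat\varphi$,
$\partial_x\hat\varphi$, $\partial^2_{xx}\hat\varphi$. The derivatives of
$\varphi$ are the restrictions of those of $\hat\varphi$.

Let $W$ be a $d'$--dimensional Brownian motion on a complete probability space
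$(\Omega,\mathcal{G},\PP)$. We write
$\mathbb{G}^t=(\mathcal{G}^t_s)_{s\in[0,T]}$ for the augmented filtration of
$W(\cdot\vee t)-W(t)$, and $\mathcal{G}_s:=\mathcal{G}^0_s$. Note that
$\mathcal{G}^t_t$ is trivial. The forward process $X^{t,\phi}$ of \eqref{FBSDE} is
provided by Theorem \ref{thm:X} below.

\begin{theorem}[Functional It\^o formula]\label{thm:ito}
Let $\varphi\in\mathcal{C}^{1,2}_b$ and $X=X^{t,\phi}$. Almost surely, for all
$s\in[t,T)$,
\[
\varphi(s,X)=\varphi(t,\phi)+\int_t^s(\partial_t\varphi+\mathcal{L}\varphi)(r,X)\,dr
+\int_t^s\partial_x\varphi(r,X)\sigma(r,X)\,dW(r).
\]
\end{theorem}

This is \cite[Theorem 4.1]{CF13}, applied on $[t,T]$ to the functional
$(s,\psi)\mapsto\hat\varphi(s,\phi\one_{[0,t)}+\psi\one_{[t,T]})$.

\subsection{Viscosity solutions}

We use the notion of \cite{EKTZ14}, in the form adopted in \cite{CDMZ}. For
$R\ge0$ and $t<T$, let $\mathcal{U}^R_t$ be the set of
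$\mathbb{G}^t$--progressively measurable, $\R^{d'}$--valued processes $\lambda$
with $|\lambda|\le R$. Let $\E^{t,\lambda}$ be the expectation under
\[
d\PP^{t,\lambda}:=\exp\Big(\int_t^T\lambda(r)\,dW(r)
-\frac12\int_t^T|\lambda(r)|^2dr\Big)\,d\PP .
\]
Let $\mathcal{T}^t$ be the set of $[t,T]$--valued stopping times $\tau$ on the
canonical space $\mathcal{C}([t,T];\R^d)$ for which all the sets $\{\tau>s\}$ are
open. It contains the constants. Its elements are always evaluated along
$X^{t,\phi}$, which makes them $\mathbb{G}^t$--stopping times. Put
$\mathcal{T}^t_+:=\{\tau\in\mathcal{T}^t:\tau>t\}$.

For $u\in\mathcal{C}_p$, the set $\underline{\mathcal{A}}^Ru(t,\phi)$ consists of
all $\varphi\in\mathcal{C}^{1,2}_b$ such that, for some
$\tau_0\in\mathcal{T}^t_+$,
\begin{equation}\label{test}
(\varphi-u)(t,\phi)=\min_{\tau\in\mathcal{T}^t}\ \inf_{\lambda\in\mathcal{U}^R_t}
\E^{t,\lambda}\big[(\varphi-u)(\tau\wedge\tau_0,X^{t,\phi})\big].
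\end{equation}
The set $\overline{\mathcal{A}}^Ru(t,\phi)$ is defined in the same way with
$\max$ and $\sup$.

\begin{definition}\label{def:visc}
A functional $u\in\mathcal{C}_p$ with $u(T,\cdot)=h$ is a viscosity
$R$--subsolution of \eqref{PDE} if
\[
-\partial_t\varphi(t,\phi)-\mathcal{L}\varphi(t,\phi)
-f\big(t,\phi,u(t,\phi),\partial_x\varphi(t,\phi)\sigma(t,\phi),(u(\cdot,\phi))_t\big)\le0
\]
for all $(t,\phi)\in[0,T)\times\Lambda$ and
$\varphi\in\underline{\mathcal{A}}^Ru(t,\phi)$. It is a viscosity
$R$--supersolution if the opposite inequality holds for all such $(t,\phi)$ and
all $\varphi\in\overline{\mathcal{A}}^Ru(t,\phi)$. It is a viscosity solution if
it has each of the two properties for some $R\ge0$.
\end{definition}

\begin{remark}\upshape
The wording of \cite[Definition 2]{CDMZ} asks for a bounded $u$ and includes
$t=T$. Since $u(T,\cdot)=h$ is allowed there to grow polynomially, the existence
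theorem has to be read in $\mathcal{C}_p$. We admit $p=0$, so bounded data do
give a bounded solution. The time $T$ has to be excluded, as it is in
\eqref{PDE}, because at that time every $\varphi$ would be a test function.
\end{remark}

\section{The forward--backward system with a prescribed past}\label{sec:fb}

From now on, $C$ denotes a finite constant which may change from line to line and
does not depend on the initial time or the initial path.

\subsection{The forward SDE with a random initial path}

The functionals $b:[0,T]\times\Lambda\to\R^d$ and
$\sigma:[0,T]\times\Lambda\to\R^{d\times d'}$ are subject to the following
assumptions.

\begin{description}
\item[$\mathrm{(A_1)}$] They are non--anticipative and continuous.
\item[$\mathrm{(A_2)}$] For some $\ell>0$ and all $t,\phi,\phi'$,
\[
|b(t,\phi)-b(t,\phi')|+|\sigma(t,\phi)-\sigma(t,\phi')|\le\ell\|\phi-\phi'\|.
\]
\end{description}

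For a $\Lambda$--valued random variable $\xi$ and $k\ge2$, put
$\|\xi\|_k:=(\E\|\xi\|^k)^{1/k}$. Let $\mathbb{L}^k_t$ be the space of
$\mathcal{G}_t$--measurable $\xi$ with $\|\xi\|_k<\infty$. The next statement is
classical; see the Appendix.

\begin{theorem}\label{thm:X}
Assume $\mathrm{(A_1)}$--$\mathrm{(A_2)}$ and let $k\ge2$. For $t\in[0,T]$ and
$\xi\in\mathbb{L}^k_t$ there is a unique continuous process $X=X^{t,\xi}$, equal
to $\xi$ on $[0,t]$ and $\mathbb{G}^0$--adapted on $[t,T]$, such that
\begin{equation}\label{SDE}
X(s)=\xi(t)+\int_t^sb(r,X)\,dr+\int_t^s\sigma(r,X)\,dW(r),\qquad s\in[t,T].
\end{equation}
It is $\mathbb{G}^t$--adapted if $\xi$ is deterministic. Moreover:
\begin{itemize}
\item[(a)] $\|X^{t,\xi}\|_k\le C(1+\|\xi\|_k)$;
\item[(b)] if $t_n\to t$, $\xi_n\in\mathbb{L}^k_{t_n}$ and
$\|\xi_n-\xi\|_k\to0$, then $\|X^{t_n,\xi_n}-X^{t,\xi}\|_k\to0$.
\end{itemize}
\end{theorem}

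In particular, for every $p\ge0$,
\begin{equation}\label{moment}
\E(1+\|X^{t,\phi}\|)^{2p}\le C(1+\|\phi\|)^{2p},\qquad
(t,\phi)\in[0,T]\times\Lambda .
\end{equation}

\subsection{The backward SDE with a prescribed past}

The assumptions on
$f:[0,T]\times\Lambda\times\R\times\R^{d'}\times\mathcal{C}([-\delta,0];\R)\to\R$
and $h:\Lambda\to\R$ are the following.

\begin{description}
\item[$\mathrm{(A_3)}$] Both functions are continuous, and $f$ is
non--anticipative in $(t,\phi)$.
\item[$\mathrm{(A_4)}$] There are $L,K,M>0$, $p\ge0$ and a Borel probability
measure $\alpha$ on $[-\delta,0]$ such that, for all values of the arguments,
\begin{align*}
&(i)&&|f(t,\phi,y,z,\hat y)-f(t,\phi,y',z',\hat y)|\le L(|y-y'|+|z-z'|),\\
&(ii)&&|f(t,\phi,y,z,\hat y)-f(t,\phi,y,z,\hat y')|^2
\le K\int_{-\delta}^0|\hat y(\theta)-\hat y'(\theta)|^2\alpha(d\theta),\\
&(iii)&&|f(t,\phi,0,0,0)|+|h(\phi)|\le M(1+\|\phi\|)^p .
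\end{align*}
\end{description}
Up to the value of $M$, these are $\mathrm{(A_6)}$--$\mathrm{(A_7)}$ of
\cite{CDMZ}, where $p\ge1$. We fix the constants
\[
\beta:=2L+L^2+\frac1{\delta_0},\qquad \mu:=\beta+\frac1{\delta_0},\qquad
q:=1-e^{-T/\delta_0}<1,
\]
so that \eqref{C} reads $K\delta_0^2e^{\mu\delta_0}\le1$.

Let $\mathcal{S}^2_t$ be the space of real, continuous, $\mathbb{G}^t$--adapted
processes on $[0,T]$ with $\E\sup_s|Y(s)|^2<\infty$. Let $\mathcal{H}^2_t$ be the
space of $\R^{d'}$--valued, $\mathbb{G}^t$--progressively measurable processes
with $\E\int_0^T|Z(s)|^2ds<\infty$.

We call $(\eta,g)$ \emph{standard data} on $[t,T]$ if
$\eta\in L^2(\mathcal{G}_T)$ and if $g(r,y,z)$ is
$\mathbb{G}^0$--progressively measurable, is $L$--Lipschitz in $(y,z)$ as in
$\mathrm{(A_4)}(i)$, and satisfies $\E\int_t^T|g(r,0,0)|^2dr<\infty$. By the
theorem of Pardoux and Peng \cite{PP90}, the equation
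\[
Y(s)=\eta+\int_s^Tg(r,Y(r),Z(r))\,dr-\int_s^TZ(r)\,dW(r),\qquad s\in[t,T],
\]
then has exactly one solution in $\mathcal{S}^2_0\times\mathcal{H}^2_0$
(restricted to $[t,T]$). The same theorem holds with $\mathbb{G}^t$ in place of
$\mathbb{G}^0$. The only a priori estimate we need is the following one, which is
well known (compare \cite[Proposition 2.1]{EPQ97}) and is proved in the Appendix.

\begin{lemma}\label{lem:apriori}
Let $(Y,Z)$ and $(Y',Z')$ be the solutions for standard data $(\eta,g)$ and
$(\eta',g')$ on $[t,T]$, and put $\Delta g(r):=(g-g')(r,Y(r),Z(r))$. Then, for
$s\in[t,T]$,
\[
\E|Y(s)-Y'(s)|^2\le e^{\beta(T-s)}\E|\eta-\eta'|^2
+\delta_0\int_s^Te^{\beta(r-s)}\E|\Delta g(r)|^2dr .
\]
\end{lemma}

Condition \eqref{C} enters the proof only through the next lemma. For
$V\in\mathcal{S}^2_0$ put
\[
N(V):=\sup_{s\in[0,T]}e^{\mu s}\,\E|V(s)|^2 .
\]

\begin{lemma}\label{lem:delay}
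Assume $\mathrm{(A_1)}$--$\mathrm{(A_4)}$ and \eqref{C}. Fix $(t,\phi)$ and
$V,V'\in\mathcal{S}^2_0$. Let $(Y,Z)$ and $(Y',Z')$ be the solutions on $[t,T]$
with terminal value $h(X^{t,\phi})$ and generators $f(r,X^{t,\phi},y,z,V_r)$ and
$f(r,X^{t,\phi},y,z,V'_r)$, respectively. Then
\[
e^{\mu s}\,\E|Y(s)-Y'(s)|^2\le q\,N(V-V'),\qquad s\in[t,T].
\]
\end{lemma}

\begin{proof}
The data are standard by $\mathrm{(A_3)}$, $\mathrm{(A_4)}$ and \eqref{moment}.
Since $(r+\theta)^+\ge r-\delta_0$ for $r\le T$ and $\theta\in[-\delta,0]$,
assumption $\mathrm{(A_4)}(ii)$ gives
\[
\E|\Delta g(r)|^2\le K\int_{-\delta}^0\E\big|(V-V')((r+\theta)^+)\big|^2\alpha(d\theta)
\le Ke^{-\mu(r-\delta_0)}N(V-V').
\]
By Lemma \ref{lem:apriori} and $\mu-\beta=1/\delta_0$,
\[
e^{\mu s}\,\E|Y(s)-Y'(s)|^2
\le K\delta_0e^{\mu\delta_0}N(V-V')\int_s^Te^{-(r-s)/\delta_0}dr .
\]
The integral is at most $q\delta_0$, and $K\delta_0^2e^{\mu\delta_0}\le1$.
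\end{proof}

\section{Path--dependent PDE -- the existence theorem}\label{sec:main}

The main result reads as follows.

\begin{theorem}[Existence]\label{thm:main}
Assume $\mathrm{(A_1)}$--$\mathrm{(A_4)}$ and \eqref{C}. Then \eqref{PDE} has a
viscosity solution $u\in\mathcal{C}_p$. It is given by $u(t,\phi)=Y^{t,\phi}(t)$,
where $(X^{t,\phi},Y^{t,\phi},Z^{t,\phi})$ is the unique solution of
\eqref{FBSDE}, and it is a viscosity $R$--subsolution and $R$--supersolution for
every $R\ge L$.
\end{theorem}

\begin{remark}\label{rem:old}\upshape
Condition \eqref{old} implies \eqref{C}, so Theorem \ref{thm:main} contains
\cite[Theorem 13]{CDMZ}. Indeed, put $x:=L^2\delta_0/\gamma$. As
$\delta_0\le\delta$ and $\delta_0\le\max\{1,T\}$, condition \eqref{old} gives
\[
K\delta_0^2<\frac{x}{290}\,e^{-\gamma\delta_0-6x}.
\]
From $2L\le\gamma+L^2/\gamma$ and $\gamma<1$ we get
$(2L+L^2)\delta_0\le\gamma\delta_0+2x$. Hence the left side of \eqref{C} is less
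than $e^2xe^{-4x}/290<1$.
\end{remark}

We begin by freezing the delay. For $v\in\mathcal{C}_p$ put
\[
f^v(t,\phi,y,z):=f\big(t,\phi,y,z,(v(\cdot,\phi))_t\big).
\]
The function $(\theta,t,\phi)\mapsto v((t+\theta)^+,\phi)$ is continuous and
$[-\delta,0]$ is compact, so $(t,\phi)\mapsto(v(\cdot,\phi))_t$ is continuous with
values in $\mathcal{C}([-\delta,0];\R)$. Thus $f^v$ is continuous,
non--anticipative and $L$--Lipschitz in $(y,z)$, and
\begin{equation}\label{growth}
|f^v(t,\phi,y,z)|\le\big(M+\sqrt K\,|v|_p\big)(1+\|\phi\|)^p+L(|y|+|z|).
\end{equation}
Fix $k:=2p+2$. For $t\in[0,T]$ and $\xi\in\mathbb{L}^k_t$, let
$(\bar Y^{t,\xi},\bar Z^{t,\xi})$ be the solution on $[0,T]$ for the standard data
\begin{equation}\label{frozen}
\eta=h(X^{t,\xi}),\qquad g(r,y,z)=\one_{[t,T]}(r)\,f^v(r,X^{t,\xi},y,z).
\end{equation}
When $\xi=\phi$ is deterministic, we can solve this equation on $[t,T]$ in the
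filtration $\mathbb{G}^t$. The value of $Y$ at time $t$ is then a constant, and
extending $(Y,Z)$ by $(Y(t),0)$ on $[0,t)$ gives the solution on $[0,T]$. Hence
$(\bar Y^{t,\phi},\bar Z^{t,\phi})\in\mathcal{S}^2_t\times\mathcal{H}^2_t$, we
have $\bar Z^{t,\phi}=0$ on $[0,t)$, and
\[
(\Gamma v)(t,\phi):=\bar Y^{t,\phi}(t)=\bar Y^{t,\phi}(0)
\]
is a real number. Clearly $(\Gamma v)(T,\cdot)=h$.

\begin{theorem}[Feynman--Kac formula with frozen delay]\label{thm:frozen}
Assume $\mathrm{(A_1)}$--$\mathrm{(A_4)}$ and let $v\in\mathcal{C}_p$. Then
$\Gamma v\in\mathcal{C}_p$ and, for every $(t,\phi)\in[0,T]\times\Lambda$,
\[
\bar Y^{t,\phi}(s)=(\Gamma v)(s,X^{t,\phi})\qquad\text{for all }s\in[t,T],
\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
Both assertions follow from one stability property.

\step{I}
We claim that if $t_n\to t$, $\xi_n\in\mathbb{L}^k_{t_n}$,
$\xi\in\mathbb{L}^k_t$ and $\|\xi_n-\xi\|_k\to0$, then
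\begin{equation}\label{stab}
\sup_{s\in[0,T]}\E|\bar Y^{t_n,\xi_n}(s)-\bar Y^{t,\xi}(s)|^2\to0 .
\end{equation}
Write $X^n=X^{t_n,\xi_n}$ and $(X,Y,Z)=(X^{t,\xi},\bar Y^{t,\xi},\bar Z^{t,\xi})$.
By Lemma \ref{lem:apriori}, the supremum is at most $C\,\E\int_0^TF_n(r)\,dr$,
where
\begin{align*}
F_n(r):={}&|h(X)-h(X^n)|^2\\
&+\big|\one_{[t,T]}(r)f^v(r,X,Y(r),Z(r))
-\one_{[t_n,T]}(r)f^v(r,X^n,Y(r),Z(r))\big|^2 .
\end{align*}
We have $\|X^n-X\|_k\to0$ by Theorem \ref{thm:X}(b). As $h$ and $f^v$ are
continuous, $F_n\to0$ in $\PP\otimes dr$--measure. By $\mathrm{(A_4)}(iii)$ and
\eqref{growth},
\[
F_n(r)\le C\big[(1+\|X\|+\|X^n\|)^{2p}+|Y(r)|^2+|Z(r)|^2\big].
\]
The right side is uniformly integrable, because $\sup_n\|X^n\|_k<\infty$ and
$k>2p$. Vitali's theorem gives \eqref{stab}.

\step{II}
Taking deterministic initial paths and $s=0$ in \eqref{stab}, we see that
$\Gamma v$ is continuous. It is non--anticipative because $X^{t,\phi}$ depends on
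$\phi$ only through $\phi_{(t)}$. Finally, apply Lemma \ref{lem:apriori} with
$(\eta,g)=(0,0)$ and with \eqref{frozen} as the second pair of data. By
$\mathrm{(A_4)}(iii)$, \eqref{growth} and \eqref{moment},
\[
|(\Gamma v)(t,\phi)|^2\le C\,\E(1+\|X^{t,\phi}\|)^{2p}\le C(1+\|\phi\|)^{2p}.
\]
Thus $\Gamma v\in\mathcal{C}_p$.

\step{III}
We next show that
\begin{equation}\label{random}
\bar Y^{s,\xi}(s)=(\Gamma v)(s,\xi)\quad\text{a.s.,}\qquad
s\in[0,T],\ \xi\in\mathbb{L}^k_s .
\end{equation}
Suppose first that $\xi=\sum_i\one_{A_i}\psi_i$, where $(A_i)$ is a finite
$\mathcal{G}_s$--measurable partition of $\Omega$ and $\psi_i\in\Lambda$. The
factors $\one_{A_i}$ commute with Lebesgue and stochastic integrals over
subintervals of $[s,T]$. Therefore $\sum_i\one_{A_i}X^{s,\psi_i}$ solves the
forward equation started at $(s,\xi)$, and
$\sum_i\one_{A_i}(\bar Y^{s,\psi_i},\bar Z^{s,\psi_i})$ solves the corresponding
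backward equation on $[s,T]$. By uniqueness,
\[
\bar Y^{s,\xi}(s)=\sum_i\one_{A_i}(\Gamma v)(s,\psi_i)=(\Gamma v)(s,\xi).
\]
Such $\xi$ are dense in $\mathbb{L}^k_s$, since $\Lambda$ is separable. By Steps I
and II, both sides of \eqref{random} are continuous in probability with respect
to $\xi\in\mathbb{L}^k_s$. This proves \eqref{random}.

Now fix $s\in[t,T]$ and take $\xi:=(X^{t,\phi})_{(s)}\in\mathbb{L}^k_s$.
Uniqueness for the forward equation gives $X^{s,\xi}=X^{t,\phi}$, and uniqueness
for the backward equation then gives $\bar Y^{s,\xi}=\bar Y^{t,\phi}$ on $[s,T]$.
By \eqref{random},
\[
\bar Y^{t,\phi}(s)=(\Gamma v)(s,\xi)=(\Gamma v)(s,X^{t,\phi})\quad\text{a.s.}
\]
The first and last terms are continuous in $s$, so one null set serves for all
$s$.
\end{proof}

The delay is now restored by a fixed point argument.

\begin{theorem}[Feynman--Kac formula]\label{thm:FK}
Assume $\mathrm{(A_1)}$--$\mathrm{(A_4)}$ and \eqref{C}. Then $\Gamma$ has a
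unique fixed point $u\in\mathcal{C}_p$. For each $\phi\in\Lambda$, the backward
part of \eqref{FBSDE} has exactly one solution
$(Y^{t,\phi},Z^{t,\phi})_{t\in[0,T]}$ with
$(Y^{t,\phi},Z^{t,\phi})\in\mathcal{S}^2_t\times\mathcal{H}^2_t$ for all $t$, and
\[
Y^{t,\phi}(s)=u(s,X^{t,\phi})\qquad\text{for all }s\in[0,T],\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
We find $u$ first and read off the solution of \eqref{FBSDE} from it.

\step{I}
Formula \eqref{norm} can be written as
\[
\nnn{v}^2=\sup_{t,\phi}\frac{N\big(v(\cdot,X^{t,\phi})\big)}{(1+\|\phi\|)^{2p}} .
\]
The map $v\mapsto\nnn{v}$ is a supremum of seminorms. Choosing $s=t$ in
\eqref{norm} gives $|v|_p\le\nnn{v}$, and \eqref{moment} gives
$\nnn{v}\le C|v|_p$. So $\nnn{\cdot}$ is a complete norm on $\mathcal{C}_p$.

Let $v,v'\in\mathcal{C}_p$ and $w:=\Gamma v-\Gamma v'$. For $s\ge t$, Theorem
\ref{thm:frozen} and Lemma \ref{lem:delay}, with $V=v(\cdot,X^{t,\phi})$ and
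$V'=v'(\cdot,X^{t,\phi})$, give
\[
e^{\mu s}\,\E|w(s,X^{t,\phi})|^2\le q\,N(V-V')
\le q\,\nnn{v-v'}^2(1+\|\phi\|)^{2p}.
\]
For $s<t$ we have $w(s,X^{t,\phi})=w(s,\phi)=w(s,X^{s,\phi})$, so the same final
bound follows from the case $t=s$. Hence
\[
\nnn{\Gamma v-\Gamma v'}^2\le q\,\nnn{v-v'}^2,
\]
and Banach's theorem provides a unique $u\in\mathcal{C}_p$ with $\Gamma u=u$.

\step{II}
Take $v=u$ in \eqref{frozen} and define
\[
Y^{t,\phi}:=u(\cdot,X^{t,\phi})\in\mathcal{S}^2_t,\qquad
Z^{t,\phi}:=\bar Z^{t,\phi}\in\mathcal{H}^2_t .
\]
By Theorem \ref{thm:frozen}, $Y^{t,\phi}=\bar Y^{t,\phi}$ on $[t,T]$. By
definition, $f^u(r,X^{t,\phi},y,z)=f(r,X^{t,\phi},y,z,Y^{t,\phi}_r)$. So the
backward equation in \eqref{FBSDE} holds. For $s<t$ we have $Z^{t,\phi}(s)=0$ and
$Y^{t,\phi}(s)=u(s,\phi)=Y^{s,\phi}(s)$, as required.

\step{III}
Fix $\phi$, let $(\tilde Y^{t,\phi},\tilde Z^{t,\phi})_{t\in[0,T]}$ be another
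solution, and put $D^t:=Y^{t,\phi}-\tilde Y^{t,\phi}$. Each $N(D^t)$ is finite.
Lemma \ref{lem:delay}, with $V=Y^{t,\phi}$ and $V'=\tilde Y^{t,\phi}$, and the
last line of \eqref{FBSDE} give
\[
e^{\mu s}\,\E|D^t(s)|^2\le qN(D^t)\quad\text{for }s\ge t,\qquad
D^t(s)=D^s(s)=D^T(s)\quad\text{for }s\le t .
\]
Thus $N(D^t)\le\max\{qN(D^t),N(D^T)\}$, which forces $N(D^t)\le N(D^T)$.
Consequently
\[
N(D^T)=\sup_se^{\mu s}\,\E|D^s(s)|^2\le q\sup_sN(D^s)\le qN(D^T),
\]
and every $D^t$ vanishes. The martingale parts of the two solutions then
coincide, so $\tilde Z^{t,\phi}=Z^{t,\phi}$.
\end{proof}

It remains to check the viscosity inequalities. Constant stopping times are
enough for this.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be given by Theorem \ref{thm:FK}. Then $u(t,\phi)=Y^{t,\phi}(t)$ and
$u(T,\cdot)=h$. Fix $R\ge L$, $(t,\phi)\in[0,T)\times\Lambda$,
$\varphi\in\mathcal{C}^{1,2}_b$ and $\tau_0\in\mathcal{T}^t_+$, and drop the
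superscripts from $X^{t,\phi},Y^{t,\phi},Z^{t,\phi}$. For $r\in[t,T]$ put
\[
\zeta(r):=\partial_x\varphi(r,X)\sigma(r,X),\qquad
G(r):=(\partial_t\varphi+\mathcal{L}\varphi)(r,X)+f^u(r,X,Y(r),\zeta(r)).
\]
The number $-G(t)$ is the expression in Definition \ref{def:visc}. The processes
$\zeta$ and $G$ are continuous and bounded by $C(1+\|X\|)^{p+2}$. Define
\[
\lambda(r):=\frac{f^u(r,X,Y(r),\zeta(r))-f^u(r,X,Y(r),Z(r))}{|\zeta(r)-Z(r)|^2}
\,\big(\zeta(r)-Z(r)\big),
\]
with $\lambda(r):=0$ if $\zeta(r)=Z(r)$ or $r<t$. Then $|\lambda|\le L$ and
$\lambda\in\mathcal{U}^R_t$. Since $u(\cdot,X)=Y$, Theorem \ref{thm:ito} and the
backward equation yield, on $[t,T)$,
\[
d(\varphi-u)(r,X)=G(r)\,dr+\big\langle\zeta(r)-Z(r),\,dW(r)-\lambda(r)\,dr\big\rangle .
\]
The variables $\sup_r|G(r)|$ and $(\int_t^T|\zeta-Z|^2dr)^{1/2}$ belong to
$L^2(\PP)$, as does the density of $\PP^{t,\lambda}$. They are therefore
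$\PP^{t,\lambda}$--integrable. By Girsanov's theorem and the
Burkholder--Davis--Gundy inequality, the last term above is the differential of a
$\PP^{t,\lambda}$--martingale. Hence, for $0<\varepsilon<T-t$ and
$\tau_\varepsilon:=(t+\varepsilon)\wedge\tau_0$,
\begin{equation}\label{quot}
\frac{\E^{t,\lambda}\big[(\varphi-u)(\tau_\varepsilon,X)\big]-(\varphi-u)(t,\phi)}{\varepsilon}
=\E^{t,\lambda}\Big[\frac1\varepsilon\int_t^{\tau_\varepsilon}G(r)\,dr\Big].
\end{equation}
As $\tau_0>t$ and $G$ is continuous, the right side tends to $G(t)$ when
$\varepsilon\downarrow0$, by dominated convergence.

If $\varphi\in\underline{\mathcal{A}}^Ru(t,\phi)$ and $\tau_0$ is as in
\eqref{test}, the choice $\tau\equiv t+\varepsilon$ shows that the left side of
\eqref{quot} is nonnegative. So $-G(t)\le0$. If
$\varphi\in\overline{\mathcal{A}}^Ru(t,\phi)$ and $\tau_0$ is the corresponding
stopping time, the left side is nonpositive, and $-G(t)\ge0$. These are the two
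required inequalities.
\end{proof}

\begin{remark}\label{rem:sharp}\upshape
Theorem \ref{thm:FK} fails if the factor $e^2$ in \eqref{C} is replaced by a
smaller constant. Take $b=0$, $\sigma=0$, $h=1$ and $f=\sqrt K\,\hat y(-\delta)$,
so that $\mathrm{(A_4)}$ holds with $L$ arbitrarily small. Let $m$ be the solution
of
\[
m'(s)=-\sqrt K\,m(s-\delta)\quad\text{for }s>0,\qquad m=1\quad\text{on }[-\delta,0].
\]
If \eqref{FBSDE} has a solution, then $s\mapsto\E Y^{0,\phi}(s^+)$ satisfies the
same delay equation and is constant on $[-\delta,0]$. It is therefore a multiple
of $m$, and it equals $1$ at time $T$, so $m(T)\ne0$. But when $e^2K\delta^2>1$,
the classical oscillation criterion \cite[Chapter 2]{GL91} states that every
solution of this delay equation has arbitrarily large zeros. If $T$ is a zero of
$m$, system \eqref{FBSDE} has no solution.
\end{remark}

\section{Appendix: Proofs of Theorem \ref{thm:X} and Lemma \ref{lem:apriori}}

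\begin{proof}[Proof of Theorem \ref{thm:X}]
Existence, uniqueness and adaptedness are It\^o's theorem for Lipschitz
functional coefficients; see \cite[Chapter II]{Mo84} or
\cite[Section V.11]{RW00}. Write $X=X^{t,\xi}$. By
$\mathrm{(A_1)}$--$\mathrm{(A_2)}$, we have
$|b(r,X)|+|\sigma(r,X)|\le C(1+\|X_{(r)}\|)$. The inequalities of H\"older and
Burkholder--Davis--Gundy give
\[
\|X_{(s)}\|_k^k\le C\|\xi\|_k^k+C\int_t^s\big(1+\|X_{(r)}\|_k^k\big)dr,
\qquad s\in[t,T].
\]
After the usual localization, (a) follows from Gronwall's lemma.

For (b), let $t\le t'$, $\xi'\in\mathbb{L}^k_{t'}$ and $D:=X-X^{t',\xi'}$. Then
\[
D_{(t')}=\big(\xi_{(t)}-\xi'_{(t')}\big)+\big(X_{(t')}-X_{(t)}\big),
\]
and the second term consists of the integrals in \eqref{SDE} stopped at $t'$. The
same two inequalities, together with (a) and $\mathrm{(A_2)}$, give
\begin{align*}
\|D_{(t')}\|_k&\le\|\xi_{(t)}-\xi'_{(t')}\|_k+C(1+\|\xi\|_k)\,|t-t'|^{1/2},\\
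\|D_{(s)}\|_k^k&\le C\|D_{(t')}\|_k^k+C\int_{t'}^s\|D_{(r)}\|_k^k\,dr,
\qquad s\in[t',T].
\end{align*}
By Gronwall's lemma and symmetry, for $t,t'$ in either order,
\[
\|X^{t,\xi}-X^{t',\xi'}\|_k\le C\|\xi_{(t)}-\xi'_{(t')}\|_k
+C(1+\|\xi\|_k+\|\xi'\|_k)\,|t-t'|^{1/2}.
\]
This proves (b), because
$\|\xi_{(t)}-(\xi_n)_{(t_n)}\|_k\le\|\xi_{(t)}-\xi_{(t_n)}\|_k+\|\xi-\xi_n\|_k\to0$
by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Put $\Delta Y:=Y-Y'$, $\Delta Z:=Z-Z'$ and
$H(r):=g(r,Y(r),Z(r))-g'(r,Y'(r),Z'(r))$. Apply It\^o's formula to
$e^{\beta r}|\Delta Y(r)|^2$. The stochastic integral is a martingale, since
$\sup_r|\Delta Y(r)|$ and $(\int_t^T|\Delta Z|^2dr)^{1/2}$ are square integrable.
Hence
\[
e^{\beta s}\E|\Delta Y(s)|^2
+\E\int_s^Te^{\beta r}\big(\beta|\Delta Y|^2+|\Delta Z|^2\big)dr
=e^{\beta T}\E|\eta-\eta'|^2+2\,\E\int_s^Te^{\beta r}\Delta Y\,H\,dr .
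\]
As $g'$ is $L$--Lipschitz, $|H|\le L|\Delta Y|+L|\Delta Z|+|\Delta g|$, and so
\[
2\,\Delta Y\,H\le\Big(2L+L^2+\frac1{\delta_0}\Big)|\Delta Y|^2+|\Delta Z|^2
+\delta_0|\Delta g|^2 .
\]
The bracket equals $\beta$. The terms in $|\Delta Y|^2$ and $|\Delta Z|^2$ under
the integrals therefore cancel, and division by $e^{\beta s}$ gives the estimate.
\end{proof}

\end{document}
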